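# A short proof of the Hodge–GUE correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dubrovin, Liu, Yang and Zhang relating special cubic Hodge integrals to the GUE partition function with even couplings. The proof covers all genera and includes the term independent of the couplings. The Witten–Kontsevich constraints compute the residue at infinity of a certain rational function, and its finite residues are the terms of the matrix-model constraints. These constraints leave one function undetermined. We find it by continuing the $2k$-th GUE moment to $k=0$.

## 1. Introduction

### 1.1. The theorem

Let $\Lambda(u)=\sum_j\lambda_ju^j$ be the Chern polynomial of the Hodge bundle on $\overline{\mathcal M}_{g,\ell}$. Throughout, $\hbar=2\epsilon^2$. The special cubic Hodge free energy is
$$
H(t)=\sum_{g\ge0}\hbar^{g-1}H_g(t),\qquad
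H_g=\sum_{\ell}\frac1{\ell!}\sum_{i_1,\dots,i_\ell\ge0}t_{i_1}\cdots t_{i_\ell}\int_{\overline{\mathcal M}_{g,\ell}}\Lambda(-1)^2\Lambda(\tfrac12)\,\psi_1^{i_1}\cdots\psi_\ell^{i_\ell},
$$
where only stable pairs $(g,\ell)$ occur.

Let $\langle\cdot\rangle_N$ be the average over $N\times N$ Hermitian matrices with density proportional to $e^{-\operatorname{tr}M^2/2\epsilon}$. The even GUE free energy is
$$
F_{\rm GUE}(x,s)=C(x,\epsilon)+\log\Big\langle\exp\Big(\frac1\epsilon\sum_{k\ge1}s_k\operatorname{tr}M^{2k}\Big)\Big\rangle_N\,\Big|_{N=x/\epsilon},
$$
$$
C(x,\epsilon)=\frac{x^2}{2\epsilon^2}\Big(\log x-\frac32\Big)-\frac{\log x}{12}+\zeta'(-1)+\sum_{g\ge2}\frac{B_{2g}}{4g(g-1)}\Big(\frac\epsilon x\Big)^{2g-2}.
$$
Here $B_{2g}$ are the Bernoulli numbers, and our $s_k$ is the $s_{2k}$ of [DLYZ]. By Wick's rule, $F_{\rm GUE}-C\in\mathbb Q[x,\epsilon^{\pm1}][[s]]$.

Put $c_k=k\binom{2k}{k}$ and $\tilde s_k=s_k-\frac12\delta_{k,1}$, and define
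$$
t_i(x,s)=\delta_{i,1}+x\delta_{i,0}+\sum_{k\ge1}c_kk^i\tilde s_k,\qquad
A=\frac12\sum_{k,l\ge1}\frac{c_kc_l}{k+l}\tilde s_k\tilde s_l+x\sum_{k\ge1}\frac{c_k}{k}\tilde s_k. \tag{1}
$$
Expanding $\tilde s_k$ gives the formulas for $t_i$ and $A$ in [DLYZ].

**Theorem (Hodge–GUE correspondence).** As power series in $s$ over $\mathbb R[[x-1,\epsilon]][\epsilon^{-1}]$,
$$
F_{\rm GUE}(x,s)=\frac{A}{\epsilon^2}+\zeta'(-1)+H\big(t(x+\tfrac\epsilon2,s)\big)+H\big(t(x-\tfrac\epsilon2,s)\big).
$$

This is the Main Theorem of [DLYZ], written for the logarithms of the partition functions.

To see that the right side is defined, note that $t_{i_1}\cdots t_{i_\ell}$ can occur in $H_g$ only if
$$
\sum_a(i_a-1)\le 3g-3. \tag{2}
$$
Hence $\hbar H$ lies in the ring $\mathcal O=\mathbb Q[t_2,t_3,\dots][[t_0,t_1,\hbar]]$. Since $t_0(x,s)$ and $t_1(x,s)$ vanish at $(x,s)=(1,0)$, the substitution (1) is a continuous homomorphism $\mathcal O\to\mathbb Q[[x-1,s,\hbar]]$.

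### 1.2. Previous work

Dubrovin and Yang [DY] conjectured the theorem and verified it in genus at most 2. The proof by Dubrovin, Liu, Yang and Zhang [DLYZ] has three parts.

* **(a) Hodge side.** New Virasoro operators are built from the Witten–Kontsevich operators by Givental quantization. The first three are computed explicitly and transformed by (1). The rest follow from commutation relations.
* **(b) GUE side.** The same constraints are derived for a modified GUE partition function, using tau-function identities of the Toda hierarchy.
* **(c) Comparison.** This part imports the genus 0 and genus 1 cases of the theorem. It also imports two structure theorems expressing the higher-genus free energies in jet variables. The constraints are then converted into a loop equation in those variables, which is shown to have a unique solution.

Liu, Yang, Zhang and Zhou [LYZZ1, LYZZ2] extended this scheme to all Calabi–Yau triples. They observed that the coefficients of the constraints are values and residues of rational functions. They still match the first three operators by direct computation and conclude with the loop equation.

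Part (b) can now be done by elementary means: J. Zhou [Zh] and Gisonni–Grava–Ruzza [GGR] identified the modified GUE partition function with a dessins, or Laguerre, partition function. The applications to intersection numbers in [GGR] and [YZa] take the theorem as an input. The simplest proof I know from the literature therefore consists of (a), (c), and the Laguerre version of (b).

### 1.3. What is new

Two arguments replace the operator computations in (a) and the machinery in (c).

1. **All the constraints come from one application of the residue theorem** (Section 4). We do not expand the new operators in the variables $t_i$, and we use no Virasoro commutation relations.
2. **The term at $s=0$ comes from the one-point function** (Section 6). On the Hodge side, $c_k^{-1}\partial/\partial s_k$ acts polynomially in $k$, and its value at $k=0$ is $\partial/\partial x$. So the dependence on $s$ determines the dependence on $x$.

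As a result, the proof needs no jet variables, loop equation, Toda hierarchy, or previously known low-genus case.

The remaining ideas are known, and are proved below in the form needed.

* Section 3 recasts the conjugation and exponential summation of Virasoro operators from [DLYZ], which builds on work of Givental [Gi] and J. Zhou.
* The parity splitting in Section 5 is classical. Its link with this problem is in [GGR].
* The uniqueness in Lemma 3 is standard [KZ]. Yang and Q. Zhang [YZh] use the analogous statement to reduce the Hodge–BGW correspondence to an initial value.
* Evaluating a polynomial count of maps at zero has a precedent in [No].

## 2. Results used

Write $\partial_i=\partial/\partial t_i$ and $q_i=t_i-\delta_{i,1}$. Let $Z_u$ be defined like $e^H$, but with the class $\Lambda(-u)^2\Lambda(u/2)$. Thus $Z_1=e^H$, and $Z_0$ is the partition function of $\psi$-classes.

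Besides textbook formulas, we use four classical results. The first two are also the starting point of [DLYZ].

**Witten–Kontsevich theorem** [Wi, Ko, DVV]. For $m\ge-1$ we have $L_mZ_0=0$, where
$$
L_m=\sum_{i\ge\max(0,-m)}\frac{(2i+2m+1)!!}{2^{m+1}(2i-1)!!}q_i\partial_{i+m}
+\frac\hbar2\sum_{i+j=m-1}\frac{(2i+1)!!(2j+1)!!}{2^{m+1}}\partial_i\partial_j
+\delta_{m,-1}\frac{t_0^2}{2\hbar}+\frac{\delta_{m,0}}{16}.
$$

**Mumford's formula**, in the operator form of Faber and Pandharipande [FP, §1]. As power series in $u$, we have $Z_u=e^GZ_0$, where $G=\sum_{j\ge1}\beta_ju^{2j-1}D_j$ and
$$
\beta_j=\frac{(2^{-2j}-1)B_{2j}}{j(2j-1)},\qquad
D_j=-\sum_{i\ge0}q_i\partial_{i+2j-1}+\frac\hbar2\sum_{i=0}^{2j-2}(-1)^i\partial_i\partial_{2j-2-i}.
$$

**Dilaton equation** [Wi]. Since Hodge classes pull back under forgetful maps,
$$
\Big(\sum_iq_i\partial_i+2\hbar\,\partial_\hbar\Big)H=-\frac1{24}. \tag{3}
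$$

**Harer–Zagier formula** [HZ]. For $k\ge1$,
$$
\langle\operatorname{tr}M^{2k}\rangle_N=\epsilon^k\binom{2k}k\sum_{g\ge0}N^{k+1-2g}\,\frac{k(k-1)\cdots(k-2g+1)}{k+1}\,[y^{2g}]\Big(\frac y2\coth\frac y2\Big)^{k+1}. \tag{4}
$$
A short proof of (4) is recalled in the Appendix.

## 3. The residue at infinity

Put $\nabla(z)=\sum_{i\ge0}z^i\partial_i$ and
$$
J(z)=\sum_{a\in\mathbb Z}J_az^a=\hbar\nabla(z)+\sum_{i\ge0}(-1)^iq_iz^{-i-1}.
$$
Colons denote normal ordering, with derivatives placed on the right. Applying these operators to $e^H$ and dividing by $e^H$ gives the series
$$
W(z)=\sum_{i\ge0}(-1)^iq_iz^{-i-1}+\hbar\nabla(z)H,
$$
$$
K(z,w)=e^{-H}\,{:}J(z)J(w){:}\,e^H=W(z)W(w)+\hbar^2\nabla(z)\nabla(w)H.
$$
For $n\ge0$ let
$$
R_n(z)=4^n z\prod_{j=0}^{n-1}\frac{z+j+\frac12}{z+j}.
$$
We write $\operatorname{res}$ for the coefficient of $z^{-1}$ in the expansion at $z=\infty$.

**Lemma 1.** For every integer $n\ge0$,
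$$
\operatorname{res}\,R_n(z)K(-z,z+n)=\frac{4^n(n-1)\hbar}{8}.
$$

*Proof.* First, we have
$$
L_m=-\frac1{2\hbar}\operatorname{res}\ {:}z^{1/2}J(-z)\,\partial_z^{m+1}\big(z^{1/2}J(z)\big){:}\ +\frac{\delta_{m,0}}{16}. \tag{5}
$$
Indeed, the residue equals
$$
\sum_{a+b=m-1}(-1)^a\prod_{r=0}^{m}\big(b+\tfrac12-r\big)\ {:}J_aJ_b{:}\,.
$$
The terms with one, zero and two negative indices give the first, second and third terms of $L_m$, respectively.

The definition of $D_j$ gives $[D_j,J_a]=J_{a+2j-1}$ for every $a\in\mathbb Z$. Therefore
$$
e^GJ(z)e^{-G}=\Phi(z/u)J(z),\qquad \Phi(z)=\exp\sum_{j\ge1}\beta_jz^{1-2j}.
$$

To conjugate (5) we must also track normal ordering. Write each normally ordered product as $J_aJ_b$ with $a\le b$. Then
$$
[D_j,J_aJ_b]=J_{a+2j-1}J_b+J_aJ_{b+2j-1}.
$$
Two modes commute unless their indices sum to $-1$. In $L_m$ the index sum is $m-1\ge-2$, and each commutator raises it. So reordering can matter only in $[D_1,L_{-1}]$, and there only for $a=b=-1$. That term gives $[D_1,t_0^2/2\hbar]=t_0\partial_0+\frac12$.

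Since $\beta_1=-\frac18$, it follows that $e^GL_me^{-G}$ is obtained from (5) by replacing $J(z)$ with $\Phi(z/u)J(z)$ and adding $-u\,\delta_{m,-1}/16$.

This operator annihilates $Z_u$. Apply it to $Z_u$ and divide by $Z_u$. For dimension reasons, the coefficient of each monomial in $\hbar,t$ in $Z_u^{-1}{:}J(z)J(w){:}Z_u$ is a polynomial in $u,z^{\pm1},w^{\pm1}$. Only finitely many terms of $\Phi$ contribute to its residue, so we may set $u=1$:
$$
\operatorname{res}\ z^{1/2}\Phi(-z)\Big[\partial_w^{m+1}\big(w^{1/2}\Phi(w)K(-z,w)\big)\Big]_{w=z}=\frac\hbar8(\delta_{m,0}-\delta_{m,-1}).
$$
Multiply by $n^{m+1}/(m+1)!$ and sum over $m\ge-1$. The sum is coefficientwise finite, because each derivative lowers the degree in $w$. By Taylor's formula,
$$
\operatorname{res}\ z^{1/2}\Phi(-z)\,(z+n)^{1/2}\Phi(z+n)\,K(-z,z+n)=\frac{(n-1)\hbar}8. \tag{6}
$$

Finally, recall Stirling's series
$$
\log\Gamma(z+a)\sim(z+a-\tfrac12)\log z-z+\tfrac12\log2\pi+\sum_{k\ge2}\frac{(-1)^kB_k(a)}{k(k-1)}z^{1-k}.
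$$
Since $B_k(\frac12)=(2^{1-k}-1)B_k$, it shows that $z^{1/2}\Phi(z)$ is the asymptotic series of $\Gamma(z+\frac12)/\Gamma(z)$. Also $\Phi(-z)=1/\Phi(z)$. By $\Gamma(z+1)=z\Gamma(z)$, the factor multiplying $K$ in (6) is therefore $4^{-n}R_n(z)$. ∎

## 4. The finite residues

For a series $\phi$ in $s$, write $\phi_k=\partial\phi/\partial s_k$ and $\phi_{kl}=\partial^2\phi/\partial s_k\partial s_l$. Consider the system
$$
\begin{aligned}
&\sum_{k\ge1}k\tilde s_k\phi_k+\frac{x^2}{4\epsilon^2}-\frac1{16}=0 &&(n=0),\\
&\sum_{k\ge1}k\tilde s_k\phi_{k+n}+x\phi_n+\epsilon^2\sum_{\substack{k+l=n\\ k,l\ge1}}(\phi_{kl}+\phi_k\phi_l)=0 &&(n\ge1).
\end{aligned}\tag{V}
$$

**Lemma 2.** The series $f(x,s)=H(t(x,s))+A/\hbar$ satisfies (V).

*Proof.* Modulo any power of the ideal $(t_0,t_1,\hbar)$ of $\mathcal O$, the series $K(-z,z+n)$ has only finitely many positive powers of $z$. So we may substitute (1) in Lemma 1. Summing geometric series gives
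$$
W(z)=\frac xz+\sum_{k\ge1}\frac{c_k\tilde s_k}{z+k}+\hbar\nabla(z)H. \tag{7}
$$
We work coefficientwise in $x-1$, $s$ and $\hbar$. By (2), the coefficients of $\nabla(z)H$ and $\nabla(z)\nabla(w)H$ are polynomials in $z,w$. Thus
$$
\omega=R_n(z)K(-z,z+n)\,dz
$$
is coefficientwise a rational differential, and Lemma 1 gives the sum of its finite residues.

On functions of $t(x,s)$ we have $\partial/\partial s_k=c_k\nabla(k)$. Differentiating $A$ and comparing with (7) gives
$$
\hbar f_k=c_kW(k),\qquad \hbar^2(f_{kl}+f_kf_l)=c_kc_l\Big(K(k,l)+\frac{\hbar}{k+l}\Big). \tag{8}
$$

Let $n\ge1$. Then
$$
R_n(z)=4^n\frac{(z+\frac12)(z+\frac32)\cdots(z+n-\frac12)}{(z+1)\cdots(z+n-1)},\qquad
c_k=4^k\,\frac{\frac12\cdot\frac32\cdots(k-\frac12)}{(k-1)!}.
$$
From these products we read off
$$
R_n(k)=\frac{k\,c_{k+n}}{c_k}\quad(k\ge1),\qquad R_n(0)=c_n,\qquad \operatorname*{Res}_{z=-k}R_n=-c_kc_{n-k}\quad(0<k<n),
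$$
and $R_n(-n-z)=-R_n(z)$. As $K$ is symmetric, $\omega$ is invariant under $z\mapsto-n-z$.

The finite poles of $W(-z)$, $W(z+n)$ and $R_n(z)$ are simple and pairwise distinct. By (7) and (8), the residues of $\omega$ are as follows.

| Pole | Residue at each pole |
|---|---|
| $z=k$ and $z=-n-k$, for $k\ge1$ | $-c_k\tilde s_kR_n(k)W(k+n)=-\hbar\,k\tilde s_kf_{k+n}$ |
| $z=0$ and $z=-n$ | $-xc_nW(n)=-\hbar\,xf_n$ |
| $z=-k$, for $k+l=n$ and $k,l\ge1$ | $-c_kc_lK(k,l)=-\hbar^2(f_{kl}+f_kf_l)+\hbar\,c_kc_l/n$ |

Squaring $\sum_kc_ky^k=2y(1-4y)^{-3/2}$ gives $\sum_{k+l=n}c_kc_l=4^nn(n-1)/8$. So the terms $\hbar c_kc_l/n$ add up to the right side of Lemma 1. The remaining terms therefore sum to zero. Dividing them by $-2\hbar$ gives the $n$-th equation of (V).

For $n=0$ we have $R_0(z)=z$. The first row of the table is unchanged. The only other finite pole is $z=0$, with residue $-x^2$. Lemma 1 then reads
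$$
-2\hbar\sum_kk\tilde s_kf_k-x^2=-\hbar/8,
$$
which is the first equation of (V). ∎

## 5. The dependence on the couplings

**Lemma 3.** There is a series $P(x,s)\in\mathbb Q[x,\epsilon^{\pm1}][[s]]$ with the following property. Every solution $\phi$ of (V), with coefficients in any commutative $\mathbb Q[x,\epsilon^{\pm1}]$-algebra, satisfies $\phi-\phi|_{s=0}=P$.

*Proof.* Give $s_k$ weight $k$, and let $\phi^{[\nu]}$ be the part of $\phi$ of weight $\nu$. Since $\tilde s_1=s_1-\frac12$, the $n$-th equation contains the term $-\frac12\phi_{n+1}$. The part of this equation of weight $\nu-n-1$ expresses $\partial\phi^{[\nu]}/\partial s_{n+1}$ in terms of $\phi^{[1]},\dots,\phi^{[\nu-1]}$.

Together with $\nu\phi^{[\nu]}=\sum_kks_k\,\partial\phi^{[\nu]}/\partial s_k$, this gives a recursion over $\mathbb Q[x,\epsilon^{\pm1}]$ for all $\phi^{[\nu]}$ with $\nu\ge1$. Define $P$ by this recursion. ∎

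**Lemma 4.** $F_{\rm GUE}-C=P(x+\frac\epsilon2,s)+P(x-\frac\epsilon2,s)$.

*Proof.* The coefficients of both sides lie in $\mathbb Q[x,\epsilon^{\pm1}]$. So it suffices to take $\epsilon>0$ and $x=N\epsilon$ with $N\ge2$ an integer. Put $v(y)=\exp(\epsilon^{-1}\sum_k\tilde s_ky^k)$. For $d\ge1$ and $\alpha=\pm\frac12$, define power series in $s$ by
$$
Y_{d,\alpha}=\int_{(0,\infty)^d}\rho\,dy,\qquad \rho=\prod_{a<b}(y_a-y_b)^2\prod_ay_a^\alpha v(y_a).
$$

By the eigenvalue formula and Heine's identity [Me], the GUE integral is proportional to
$$
\det\Big(\int_{\mathbb R}\xi^{i+j}v(\xi^2)\,d\xi\Big)_{0\le i,j<N}.
$$
The entries with $i+j$ odd vanish, so the determinant splits into an even block and an odd block. Substitute $y=\xi^2$ and apply Heine's identity to each block. Up to a factor independent of $s$, we get
$$
e^{F_{\rm GUE}-C}\ \propto\ Y_{\lceil N/2\rceil,-1/2}\cdot Y_{\lfloor N/2\rfloor,1/2}. \tag{9}
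$$

Let $p_k=\sum_ay_a^k$, so that $p_0=d$. For $n\ge0$ we have $\int\sum_a\partial_{y_a}(y_a^{n+1}\rho)\,dy=0$, with no boundary terms because $n+1+\alpha>0$. Using
$$
2\sum_{a<b}\frac{y_a^{n+1}-y_b^{n+1}}{y_a-y_b}=\sum_{k=0}^np_kp_{n-k}-(n+1)p_n,
$$
this becomes
$$
\int\Big(\sum_{k=0}^np_kp_{n-k}+\alpha p_n+\frac1\epsilon\sum_{k\ge1}k\tilde s_kp_{k+n}\Big)\rho\,dy=0.
$$

Inserting $p_k$ with $k\ge1$ amounts to applying $\epsilon\,\partial/\partial s_k$. For $n\ge1$, the terms $2p_0p_n+\alpha p_n$ give $(2d+\alpha)\epsilon\,\partial/\partial s_n$. For $n=0$, we have $p_0^2+\alpha p_0=\frac14(2d+\alpha)^2-\frac1{16}$. Hence $\log Y_{d,\alpha}$ satisfies (V) with $x$ replaced by $(2d+\alpha)\epsilon$.

For the two factors in (9), the values of $2d+\alpha$ are $N+\frac12$ and $N-\frac12$ in some order. Lemma 3 finishes the proof. ∎

Put $F(x,s)=f(x+\frac\epsilon2,s)+f(x-\frac\epsilon2,s)$. Since $A$ is affine in $x$,
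$$
F=\frac A{\epsilon^2}+\sum_\pm H\big(t(x\pm\tfrac\epsilon2,s)\big), \tag{10}
$$
so the theorem says that $F_{\rm GUE}=F+\zeta'(-1)$. Lemmas 2, 3 and 4 give
$$
F_{\rm GUE}-C=F-b,\qquad\text{where } b(x,\epsilon)=F(x,0). \tag{11}
$$
It remains to compute $b$.

## 6. The term at $s=0$

**Lemma 5.** $C=b+\zeta'(-1)$.

*Proof.* **Dependence on $x$.** Apply $\epsilon^2\binom{2k}k^{-1}\partial/\partial s_k$ to (11) and set $s=0$. By (4) and (10), for every integer $k\ge1$,
$$
\begin{aligned}
&\sum_{g\ge0}\epsilon^{2g}x^{k+1-2g}\,\frac{k(k-1)\cdots(k-2g+1)}{k+1}\,[y^{2g}]\Big(\frac y2\coth\frac y2\Big)^{k+1}\\
&\qquad=x-\frac k{k+1}+\epsilon^2k\sum_\pm(\nabla(k)H)\big(t(x\pm\tfrac\epsilon2,0)\big).
\end{aligned}\tag{12}
$$
On each side, the coefficient of any monomial in $x-1$ and $\epsilon$ is a polynomial in $k$ divided by $k+1$. On the right this follows from (2). So (12) holds identically in $k$, and we may differentiate it at $k=0$.

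The right side gives $-1+\epsilon^2\sum_\pm\partial_0H$. This is $\epsilon^2\partial_xb$, because $A(x,0)=\frac14-x$. Since $[y^{2g}]\frac y2\coth\frac y2=B_{2g}/(2g)!$, the left side gives
$$
x\log x-x-\sum_{g\ge1}\frac{B_{2g}}{2g}\epsilon^{2g}x^{1-2g}=\epsilon^2\partial_xC.
$$
Thus $C-b$ does not depend on $x$.

**Dependence on $\epsilon$.** Let $E=x\partial_x+\epsilon\partial_\epsilon+\sum_k\tilde s_k\,\partial/\partial s_k$. By (1), each $q_i$ is homogeneous of degree 1 in $(x,\tilde s)$, and $A$ is homogeneous of degree 2. So (3) gives $Ef=-\frac1{24}$. As $E$ commutes with the shifts $x\mapsto x\pm\frac\epsilon2$, we get $EF=-\frac1{12}$.

By (11), $\partial F/\partial s_1=\epsilon^{-1}\langle\operatorname{tr}M^2\rangle_N=x^2/\epsilon^2$ at $s=0$. Hence
$$
(x\partial_x+\epsilon\partial_\epsilon)\,b=\frac{x^2}{2\epsilon^2}-\frac1{12}.
$$
The explicit series $C$ satisfies the same equation. Thus $C-b$ does not depend on $\epsilon$ either.

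**The constant.** Compare the coefficients of $\epsilon^0$ at $x=1$. For $C$ this coefficient is $\zeta'(-1)$. For $b$, by (10), it is the value of $2H_1+\frac18\partial_0^2H_0$ at $t=(0,0,-1,-1,\dots)$.

By (2) and stability, $H_1$ contains no monomial in $t_2,t_3,\dots$ alone, and $H_0$ contains no such monomial multiplied by $t_0^2$. So this value is $0$. ∎

Lemma 5 and (11) give $F_{\rm GUE}=F+\zeta'(-1)$. **This proves the theorem.** ∎

## Appendix. The Harer–Zagier formula

For completeness we recall a standard derivation of (4). By scaling, take $\epsilon=1$. The eigenvalue density is $\sum_{j<N}\varphi_j^2$, where $\varphi_j$ are the orthonormal Hermite functions [Me]. Mehler's formula says that $(1-r)\sum_jr^j\varphi_j^2$ is the centred Gaussian density of variance $\sigma=\frac{1+r}{1-r}$. Hence
$$
\sum_{N\ge1}r^N\langle\operatorname{tr}M^{2k}\rangle_N=(2k-1)!!\,\frac{r\,\sigma^k}{(1-r)^2}=\frac{(2k-1)!!}{2(k+1)}\,r\frac{d}{dr}\sigma^{k+1}.
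$$
Extract the coefficient of $r^N$ as a residue, move the contour to $r=1$, and put $r=e^{-y}$. This gives
$$
\langle\operatorname{tr}M^{2k}\rangle_N=\frac{(2k-1)!!\,N}{2(k+1)}\operatorname*{Res}_{y=0}\,e^{Ny}\coth^{k+1}\Big(\frac y2\Big)\,dy.
$$
Expanding $e^{Ny}$ yields (4).
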